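\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\blk}{\medskip\noindent}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\centerline{\bf Weighted log canonical thresholds via H\"ormander's estimate}
\centerline{\bf and Baire's theorem}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} We give a short proof of Pham Hoang Hiep's theorem on
semicontinuity and strong effective openness for weighted log canonical
thresholds. It uses the classical $L^2$ estimate of H\"ormander, the finite
generation of ideals of holomorphic germs, and Baire's theorem. Both parts of
the theorem come from one estimate. No extension theorem, induction on the
dimension, standard basis or coherence theorem is needed.

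\section{Introduction and main results}

Let $\varphi$ be plurisubharmonic (psh) and $f$ holomorphic near a point
$z_0\in\C^n$. The {\em weighted log canonical threshold} $c_{\varphi,f}(z_0)$
is the supremum of the numbers $c>0$ for which $|f|^2e^{-2c\varphi}$ is
integrable near $z_0$. For $f=1$ it is the log canonical threshold
$c_\varphi(z_0)$. Throughout, psh functions are not identically $-\infty$ on
any component, and integrals are taken with respect to Lebesgue measure.

Demailly and Koll\'ar \cite{DK01} proved that $c_\varphi(z_0)$ is lower
semicontinuous in $\varphi$, and conjectured that the supremum defining it is
never attained. This openness conjecture was settled by Favre and Jonsson
\cite{FJ05} for $n=2$ and by Berndtsson \cite{Be13} for all $n$. Guan and Zhou
\cite{GZ15a} proved the ``strong'' version, with arbitrary $f$. Other proofs of
it can be found in \cite{GZ15b}, \cite{Le14}, \cite{NW21}, \cite{Ch26},
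\cite{Ta26}. Hiep \cite{Hi14} obtained the more precise theorem below by
induction on $n$, from the Ohsawa--Takegoshi extension theorem and Hironaka's
division theorem with bounds. The purpose of this note is to prove it directly.

\blk{\bf Main theorem} (Hiep). {\it Let $\Omega'\subset\Omega$ be open sets in
$\C^n$, $f$ a holomorphic function on $\Omega$, $\varphi\in\PSH(\Omega)$ and
$c>0$.}

\smallskip\noindent
(i) (Semicontinuity) {\it Suppose that $\int_{\Omega'}e^{-2c\varphi}<+\infty$.
For each $z_0\in\Omega'$ there is $\delta=\delta(c,\varphi,\Omega',z_0)>0$ such
that $c_\psi(z_0)>c$ for every $\psi\in\PSH(\Omega')$ with
$\|\psi-\varphi\|_{L^1(\Omega')}\le\delta$. Furthermore, if
$\psi\in\PSH(\Omega')$ tends to $\varphi$ in $L^1(\Omega')$, then
$e^{-2c\psi}\to e^{-2c\varphi}$ in $L^1(\Omega'')$ for every open
$\Omega''\Subset\Omega'$.}

\smallskip\noindent
(ii) (Strong effective openness) {\it Suppose that
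$\int_{\Omega'}|f|^2e^{-2c\varphi}<+\infty$. If $\psi\in\PSH(\Omega')$ satisfies
$\psi\le\varphi$ and tends to $\varphi$ in $L^1(\Omega')$, then
$|f|^2e^{-2c\psi}\to|f|^2e^{-2c\varphi}$ in $L^1(\Omega'')$ for every open
$\Omega''\Subset\Omega'$.}

\blk{\bf Corollary 1.1} (Strong openness). {\it If $|f|^2e^{-2c\varphi}$ is
integrable near $z_0$, then $c<c_{\varphi,f}(z_0)$.}

\blk{\bf Corollary 1.2} (Convergence from below). {\it If psh functions
$\psi\le\varphi$ tend to $\varphi$ in $L^1$ on a neighborhood of $z_0$, then
$c_{\psi,f}(z_0)\to c_{\varphi,f}(z_0)$.}

\medskip
For Corollary 1.1, normalize $\varphi\le0$ near $z_0$ and apply (ii) to
$\psi=(1+\varepsilon)\varphi$. For Corollary 1.2, the inequality
$c_{\psi,f}(z_0)\le c_{\varphi,f}(z_0)$ is clear, and (ii) gives
$\liminf c_{\psi,f}(z_0)\ge c$ for every $c<c_{\varphi,f}(z_0)$.

\blk{\bf Remark 1.3} (Origin of the ideas). Cutting off along sublevel sets of
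the weight and correcting by a $\dbar$ equation is the method of Guan and Zhou
\cite{GZ15b}. Chen \cite{Ch16} used a related approximation to reprove the
openness conjecture. In \cite[\S3.1]{Ch26} he gives a short proof of strong
openness from an approximation lemma and elementary local algebra. He notes
there that the classical H\"ormander estimate suffices, and reports that Liyou
Zhang and Ziyi Zhang independently deduced strong openness from the stability of
weighted Bergman kernels. I know that section only in part. Lemma 2.1 below
belongs to this circle of ideas, and I claim no priority for it, nor for
deducing Corollary 1.1 or (i) from such a lemma.

The closest earlier proof of the whole theorem that I know is due to Guan, Li
and Zhou \cite{GLZ16}, who also allow more general $\psi$. The absorption of the
error term in Lemma 2.3 below appears in their paper. Lemma 2.2 is a variant of
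their Lemma 2.1, proved here by the familiar Banach--Steinhaus argument.

\blk{\bf Remark 1.4} (What is simplified). Statement (ii) requires bounds on a
neighborhood independent of $\psi$, which an equality between ideals of germs
does not by itself provide. In \cite{Hi14} these bounds come from deforming a
standard basis. In \cite{GLZ16} they come from the strong Noetherian property of
coherent sheaves in $2n$ variables and the closure theorem for ideals. Here they
come from Baire's theorem. Moreover, \cite{GLZ16} uses a twisted $L^2$ estimate
and takes the strong openness theorem as an input. We need neither, because our
errors are bounded by the tail $\int_{\{\varphi\le-t\}}|g|^2e^{-\varphi}$ of an
integral already known to converge.

\section{Proof of the main theorem}

Let $B=\{|z|<R\}\subset\C^n$. For a psh function $\theta\le0$ on $B$ and a map
$u:B\to\C^k$, put
$$\|u\|_\theta^2=\int_B|u|^2e^{-\theta},$$
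and let $A^2(\theta)$ be the space of holomorphic functions on $B$ with
$\|u\|_\theta<+\infty$. Since $\|u\|_0\le\|u\|_\theta$, convergence in
$A^2(\theta)$ implies locally uniform convergence, and $A^2(\theta)$ is a Hilbert
space. We write $J(\theta)$ for the ideal of germs $h\in\mathcal O_{\C^n,0}$ such
that $|h|^2e^{-\theta}$ is integrable near $0$. We rely on two classical
theorems.

\blk{\bf H\"ormander's estimate} (\cite{Ho65}; in this form
\cite[Ch.~VIII, Theorem 6.1]{De12}). {\it Let $\Phi$ be smooth and strictly psh
on $B$, and let $v$ be a smooth $\dbar$-closed $(0,1)$-form on $B$. Suppose that
$i\,\bar v\wedge v\le G\,i\partial\dbar\Phi$, where $G\ge0$ and
$\int_BGe^{-\Phi}<+\infty$. Then $\dbar u=v$ has a solution with
$\int_B|u|^2e^{-\Phi}\le\int_BGe^{-\Phi}$.}

\blk{\bf Noetherian property} (\cite[\S6.3]{Ho90}). {\it Every ideal of
$\mathcal O_{\C^n,0}$ is finitely generated.}

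\medskip
We also use Fatou's lemma in the following form. Let $w\ge0$ be integrable on
$B$, and let $a\ge0$ be bounded and upper semicontinuous on $[-\infty,0]$. If
$\psi_j\le0$ and $\psi_j\to\psi$ almost everywhere, then
\begin{equation}\label{fatou}
\limsup_{j\to\infty}\int_Ba(\psi_j)\,w\le\int_Ba(\psi)\,w.
\end{equation}
Finally, fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on
$(-\infty,-2]$, $\chi=0$ on $[-1,+\infty)$ and $|\chi'|\le2$, and set
$\chi(-\infty)=1$.

\blk{\bf Lemma 2.1.} {\it Let $\psi\le0$ be psh on a neighborhood of
$\overline B$, let $g\in A^2(0)^k$ and let $t>0$. Then there is a holomorphic map
$h:B\to\C^k$ such that}
\begin{equation}\label{cut}
\|\chi(\psi/t)\,g-h\|_\psi^2\le81\int_{B\cap\{-2t\le\psi\le-t\}}|g|^2e^{-\psi}.
\end{equation}

\noindent{\it Proof.} We may treat each component separately, so let $k=1$.
Suppose first that $\psi\le 0$ is smooth and strictly psh on $B$. The weight
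$\Phi=\psi+e^{\psi/t}$ is then strictly psh, and
$$\psi\le\Phi\le\psi+1,\qquad
i\partial\dbar\Phi\ge t^{-2}e^{\psi/t}\,i\partial\psi\wedge\dbar\psi.$$
The form $v=\dbar\big(\chi(\psi/t)g\big)=t^{-1}\chi'(\psi/t)\,g\,\dbar\psi$
vanishes outside $S=\{-2t\le\psi\le-t\}$, and $e^{-\psi/t}\le e^2$ on $S$. Hence
$$i\,\bar v\wedge v\le4e^2|g|^2\,\mathbf 1_S\;i\partial\dbar\Phi.$$
H\"ormander's estimate gives $u$ with $\dbar u=v$ and
$$\|u\|_\psi^2\le e\int_B|u|^2e^{-\Phi}\le4e^3\int_S|g|^2e^{-\psi}.$$
As $4e^3<81$, we can take $h=\chi(\psi/t)g-u$.

In general, let $\rho_\nu$ be the standard smoothing kernels and put
$\psi_\nu=\psi*\rho_\nu+(|z|^2-R^2)/\nu$. For large $\nu$ these functions are
smooth, strictly psh and negative on $B$, and they tend to $\psi$ pointwise. Let
$h_\nu$ satisfy \eqref{cut} for $\psi_\nu$. The right side is at most
$81e^{2t}\|g\|_0^2$, so $\|h_\nu\|_0\le(1+9e^t)\|g\|_0$. By Montel's theorem, a
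subsequence converges locally uniformly to a holomorphic function $h$. We pass to
the limit in \eqref{cut}, using Fatou's lemma on the left and \eqref{fatou} on
the right, with $w=|g|^2$ and $a(s)=e^{-s}\mathbf 1_{[-2t,-t]}(s)$.\eop

\blk{\bf Lemma 2.2.} {\it Let $\theta\le0$ be psh on $B$, and let
$g=(g_1,\dots,g_k)$ be a holomorphic map on $B$ whose components generate
$J(\theta)$. Then there are a neighborhood $U\subset B$ of $0$ and a constant $C$
such that
$$|h|\le C\,\|h\|_\theta\,|g|\quad\hbox{on }U$$
for all $h\in A^2(\theta)$, and hence for all $h\in A^2(\theta)^k$.}

\blk{\it Proof.} The sets
$$E_m=\big\{h\in A^2(\theta):\ |h|\le m|g|\hbox{ on }\{|z|<R/m\}\big\},
\qquad m=1,2,\dots,$$
are closed. They cover $A^2(\theta)$, because the germ of each
$h\in A^2(\theta)$ is a combination of the $g_l$. By Baire's theorem, some $E_m$
contains a closed ball, with center $h_0$ and radius $r>0$ say. If
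$\|h\|_\theta=r$, then $|h|\le|h_0+h|+|h_0|\le2m|g|$ on $U=\{|z|<R/m\}$. By
homogeneity, $C=2m/r$ will do.\eop

\medskip
The next lemma contains both parts of the theorem. They correspond to $\theta=0$
and $\theta=\varphi$.

\blk{\bf Lemma 2.3.} {\it Let $\varphi$, $\theta$ and $\psi_j$ $(j\ge1)$ be psh on
a common neighborhood of $0$. Suppose that $\psi_j\to\varphi$ almost everywhere
and that
$$\varphi\le\theta\le0,\qquad\psi_j\le\theta,\qquad J(\theta)=J(\varphi).$$
Then for every $f\in J(\varphi)$ there is a neighborhood $U$ of $0$ such that
$\int_U|f|^2\,|e^{-\psi_j}-e^{-\varphi}|\to0$.}

\blk{\it Proof.} Choose generators $g=(g_1,\dots,g_k)$ of $J(\varphi)$ with
$g_1=f$. Take $B$ so small that all the data are defined near $\overline B$ and
$\|g\|_\varphi<+\infty$. Let $U$ and $C$ be given by Lemma 2.2. The tail
$$\tau(t)=\Big(\int_{B\cap\{\varphi\le-t\}}|g|^2e^{-\varphi}\Big)^{1/2}$$
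tends to $0$ as $t\to+\infty$. Fix any $t>0$ with $10\,C\tau(t)<\frac12$.

Apply Lemma 2.1 to $\psi_j$ and $g$. It gives holomorphic maps $h_j$, and we
write
$$\chi(\psi_j/t)\,g=h_j+u_j.$$
By \eqref{cut} and \eqref{fatou},
\begin{equation}\label{u}
\limsup_j\|u_j\|_{\psi_j}\le9\,\tau(t).
\end{equation}
Next, use \eqref{fatou} with $a(s)=\chi(s/t)^2$ and
$w=|g|^2e^{-\theta}\le|g|^2e^{-\varphi}$. This gives
$\limsup_j\|\chi(\psi_j/t)g\|_\theta\le\tau(t)$. Since $\psi_j\le\theta$, we also
have $\|u_j\|_\theta\le\|u_j\|_{\psi_j}$. Therefore
$$\limsup_j\|h_j\|_\theta\le10\,\tau(t),$$
and Lemma 2.2 shows that $|h_j|\le\frac12|g|$ on $U$ for all large $j$.

On $U\cap\{\psi_j\le-2t\}$ the cut-off equals $1$, so $g=h_j+u_j$ there. For
large $j$ it follows that $|g|\le2|u_j|$ on this set, and \eqref{u} yields
\begin{equation}\label{tail}
\limsup_j\int_{U\cap\{\psi_j\le-2t\}}|g|^2e^{-\psi_j}\le324\,\tau(t)^2.
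\end{equation}
Now, almost everywhere,
$$|e^{-\psi_j}-e^{-\varphi}|\le
\big|e^{-\max(\psi_j,-2t)}-e^{-\max(\varphi,-2t)}\big|
+\mathbf 1_{\{\psi_j\le-2t\}}e^{-\psi_j}
+\mathbf 1_{\{\varphi\le-2t\}}e^{-\varphi}.$$
Multiply by $|g|^2$ and integrate over $U$. The first integral on the right tends
to $0$ by dominated convergence, the second is controlled by \eqref{tail}, and
the third is at most $\tau(t)^2$. Since $|f|\le|g|$, we obtain
$$\limsup_j\int_U|f|^2\,|e^{-\psi_j}-e^{-\varphi}|\le325\,\tau(t)^2.$$
The neighborhood $U$ does not depend on $t$, so we can let $t\to+\infty$.\eop

\blk{\it Proof of the main theorem.} Multiplying $\varphi$ and $\psi$ by $2c$, we
may assume that $2c=1$. In case (i) we put $f=1$. We prove the two convergence
statements under the weaker hypothesis that $\psi\to\varphi$ in
$L^1_{\rm loc}(\Omega')$.

Suppose that one of them fails on some $\Omega''\Subset\Omega'$. Then there is a
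sequence $\psi_j\to\varphi$ in $L^1_{\rm loc}(\Omega')$, with $\psi_j\le\varphi$
in case (ii), for which $\int_{\Omega''}|f|^2|e^{-\psi_j}-e^{-\varphi}|$ stays
away from $0$. After passing to a subsequence, $\psi_j\to\varphi$ almost
everywhere. Since $\overline{\Omega''}$ is compact, we reach a contradiction once
we know that each point of $\Omega'$ has a neighborhood $U$ with
\begin{equation}\label{loc}
\int_U|f|^2\,|e^{-\psi_j}-e^{-\varphi}|\to0.
\end{equation}
Take this point as the origin, so that $f\in J(\varphi)$. By the sub-mean value
inequality, $\varphi$ and all the $\psi_j$ have a common upper bound on a fixed
neighborhood of $0$. Subtracting it from all of them, we may assume that
$\varphi\le0$ and $\psi_j\le0$ there.

\blk{\it Proof of statement {\rm(i)}.} Here
$J(\varphi)=\mathcal O_{\C^n,0}=J(0)$, so Lemma 2.3 with $\theta=0$ gives
\eqref{loc}. This proves the convergence statement.

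If no $\delta$ had the required property, there would be
$\psi_j\in\PSH(\Omega')$ with $\|\psi_j-\varphi\|_{L^1(\Omega')}\le1/j$ and
$c_{\psi_j}(z_0)\le c$. The psh functions $(1+1/j)\psi_j$ also tend to $\varphi$
in $L^1_{\rm loc}(\Omega')$. By the convergence just proved,
$e^{-2c(1+1/j)\psi_j}$ is integrable near $z_0$ for large $j$. Thus
$c_{\psi_j}(z_0)\ge(1+1/j)c>c$, a contradiction.

\blk{\it Proof of statement {\rm(ii)}.} Here $\psi_j\le\varphi$, so Lemma 2.3
with $\theta=\varphi$ gives \eqref{loc}.\eop

\begin{thebibliography}{GLZ16}

\bibitem[Be13]{Be13} B.~Berndtsson, {\it The openness conjecture for
plurisubharmonic functions}, arXiv:1305.5781.

\bibitem[Ch16]{Ch16} B.-Y.~Chen, {\it Parameter dependence of the Bergman
kernels}, Adv. Math. {\bf 299} (2016); arXiv:1506.01146.

\bibitem[Ch26]{Ch26} B.-Y.~Chen, {\it Lectures on Bergman Theory (The first
part)}, arXiv:2611.22347.

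\bibitem[De12]{De12} J.-P.~Demailly, {\it Complex analytic and differential
geometry}, online book, Institut Fourier, 2012.

\bibitem[DK01]{DK01} J.-P.~Demailly and J.~Koll\'ar, {\it Semi-continuity of
complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001), 525--556.

\bibitem[FJ05]{FJ05} C.~Favre and M.~Jonsson, {\it Valuations and multiplier
ideals}, J. Amer. Math. Soc. {\bf 18} (2005), 655--684.

\bibitem[GLZ16]{GLZ16} Q.~Guan, Z.~Li and X.~Zhou, {\it Estimation of weighted
$L^2$ norm related to Demailly's strong openness conjecture}, arXiv:1603.05733.

\bibitem[GZ15a]{GZ15a} Q.~Guan and X.~Zhou, {\it A proof of Demailly's strong
openness conjecture}, Ann. of Math. (2) {\bf 182} (2015), 605--616.

\bibitem[GZ15b]{GZ15b} Q.~Guan and X.~Zhou, {\it Effectiveness of Demailly's
strong openness conjecture and related problems}, Invent. Math. {\bf 202} (2015),
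635--676.

\bibitem[Hi14]{Hi14} Pham Hoang Hiep, {\it The weighted log canonical threshold},
C. R. Math. Acad. Sci. Paris {\bf 352} (2014), 283--288; arXiv:1401.4833.

\bibitem[Ho65]{Ho65} L.~H\"ormander, {\it $L^2$ estimates and existence theorems
for the $\dbar$ operator}, Acta Math. {\bf 113} (1965), 89--152.

\bibitem[Ho90]{Ho90} L.~H\"ormander, {\it An introduction to complex analysis in
several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Le14]{Le14} L.~Lempert, {\it Modules of square integrable holomorphic
germs}, arXiv:1404.0407.

\bibitem[NW21]{NW21} T.~T.~H.~Nguyen and X.~Wang, {\it A Hilbert bundle approach
to the sharp strong openness theorem and the Ohsawa--Takegoshi extension
theorem}, arXiv:2111.08422.

\bibitem[Ta26]{Ta26} M.~Takakura, {\it A generalized $L^2$ division theorem and
the strong openness property of multiplier ideal sheaves}, arXiv:2609.36420.

\end{thebibliography}

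\end{document}
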